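\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\haupt}{\mathsf{t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

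\begin{document}

\title{Determinants of Mahler measures as group determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ be a totally real algebraic number of degree $n$ such that $x+x^{-1}+y+y^{-1}+\sqrt t$ or $x^3+y^3+1-\sqrt[3]{t}\,xy$ defines a CM elliptic curve $E$. For $n=2$ and $n=4$, Samart and Tao showed that a determinant of the Mahler measures attached to the conjugates of $t$ is a non-zero rational multiple of $L^{(n)}(E,0)$. Their proof treats $75$ Galois orbits separately by computer. We give one argument, free of machine computation, for both families and every degree $n>1$. It identifies the determinant with the group determinant of a ring class group and gives closed formulas for the coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The logarithmic Mahler measure of a non-zero Laurent polynomial $P(x,y)$ is the average
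\[
\m(P)=\int_0^1\!\!\int_0^1\log\bigl|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})\bigr|\,d\theta_1\,d\theta_2 .
\]
Its connection with $L$-values of elliptic curves has often been tested on the families
\[
P_t=x+\frac1x+y+\frac1y+\sqrt t,\qquad Q_t=x^3+y^3+1-\sqrt[3]{t}\,xy,
\]
whose zero loci have the following models over $\Q(t)$:
\begin{align*}
\mathcal F_t&:\ Y^2=X^3+t(t-8)X^2+16t^2X &&(t\ne0,16),\\
\mathcal C_t&:\ Y^2=X^3-27t^2\bigl(X-4t(t-27)\bigr)^2 &&(t\ne0,27).
\end{align*}
For real $t$ we write $\mu(t)=\m(P_t)$, and $\nu(t)=\m(Q_t)$ if $t\notin(-1,27)$. For $t=k^3$ with $-1<k<3$, we let $\nu(t)$ be Samart's modified Mahler measure \cite{Samart23},
\[
\nu(t)=\m(Q_t)-\frac3\pi\int_{\arccos\frac{k-1}2}^{\pi}\log|y_+(e^{i\theta})|\,d\theta,
\]
where $y_+(x)$ is a root of $y^2+(x^2-kx)y+x$ of largest modulus.

The experiments of Boyd \cite{Boyd98} and Rodriguez Villegas \cite{RV99} suggest that, for suitable integers $t$, the number $\mu(t)$ (resp.\ $\nu(t)$) is a rational multiple of $L'(\mathcal F_t,0)$ (resp.\ $L'(\mathcal C_t,0)$). This is known when the curve has complex multiplication (CM) \cite{RV99,Rogers11,TG25}. Over a field of degree $n$, Beilinson's conjecture leads one to expect an $n\times n$ determinant instead. Guo, Ji, Liu, and Qin \cite{GJLQ24} proved an identity of this kind, which amounts to
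\[
\mu(48+32\sqrt2)^2+\mu(48-32\sqrt2)^2=L''(\mathcal F_{48+32\sqrt2},0),
\]
and further quadratic cases followed in \cite{TGW24,TG25}. Samart and Tao \cite[Theorems~5.2 and~5.4]{ST} then settled all totally real CM parameters of degree $2$ and $4$ in both families. They first list the parameters, using the tables of discriminants of class number at most $4$. For each of the $75$ orbits they then check that the conjugate curves are isogenous, identify the newforms in the $L$-function, decompose theta series by means of the Sturm bound, and confirm a relation found with the \textsf{PSLQ} algorithm. We know of no other proof.

In this paper we prove their theorems without any of these steps. The conjugates of $t$ are indexed by a ring class group $G$, and each Mahler measure is an explicit multiple of the partial Hecke $L$-value of one class. The Fourier transforms of these numbers on $G$ are therefore Hecke $L$-values, up to finitely many Euler factors. Their product is a determinant by Dedekind's formula, and it is the $L$-value of the curve by Deuring's theorem. The degree of $t$ plays no role. For instance, there is a totally real Galois orbit $\{t_A: A\mid 70\}$ of degree $8$ for which the numbers $\nu_A=\nu(t_A)$ satisfy
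\begin{equation}\label{E:octic}
\prod\Bigl(\nu_1+\frac{\nu_2}{x}+\frac{\nu_5}{y}+\frac{\nu_7}{z}+\frac{\nu_{10}}{xy}+\frac{\nu_{14}}{xz}+\frac{\nu_{35}}{yz}+\frac{\nu_{70}}{xyz}\Bigr)=\frac{25515^4}{16\,\pi^{16}}\,L(\mathcal C_{t_1},2),
\end{equation}
where the product is over the eight solutions of $x^2=-2$, $y^2=-5$, $z^2=7$.

Like \cite{ST}, we start from the Eisenstein--Kronecker formula of Rodriguez Villegas. Reading such series at CM points as partial Hecke $L$-values is a classical idea, used by Bloch \cite{Bloch}, Goldstein and Schappacher \cite{GS81}, and Deninger \cite{Deninger89}. Stopple's treatment \cite{Stopple} of Deninger's theorem by a Frobenius determinant is closest in spirit to our argument. In the work on regulators one may choose the torsion points to suit the Hecke character. Here the polynomial imposes a point of order $3$ or $4$, and the CM order is often not maximal, so we must show that the resulting Euler factors do not vanish. That step is modelled on calculations of Kaneko \cite{Kaneko} and Ibukiyama \cite{Ibukiyama} for quadratic orders. For recent related work, on fibres over $\Q$ and on a three-variable family, see \cite{GHLL} and \cite{Zheng}.

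Section~\ref{S:nuts} puts the two families on a common footing. Section~\ref{S:CM} attaches an ideal class to each conjugate of $t$, and Section~\ref{S:L} factors the $L$-function. The determinant identities are stated and proved in Section~\ref{S:results}. Section~\ref{S:examples} derives \eqref{E:octic} and some identities of \cite{ST} by hand, and Section~\ref{S:remarks} comments on the scope of the method.

\section{Nuts and bolts}\label{S:nuts}

We treat the families together, with the following notation. Here $\lambda$ is the modular lambda function and $\eta$ is Dedekind's eta function.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
 & N & p & m(t) & \haupt(\tau) & \kappa(t)\\ \hline
P_t & 4 & 2 & \mu(t) & 16/\lambda(2\tau) & 1\\
Q_t & 3 & 3 & \nu(t) & 27+\bigl(\eta(\tau)/\eta(3\tau)\bigr)^{12} & -3\text{ if }0<t<27,\ \ \tfrac32\text{ otherwise}
\end{array}
\]
The function $\haupt$ is a Hauptmodul for $\Gamma_0(N)$. It takes the value $\infty$ at $i\infty$, the value $16$ (resp.\ $27$) at the cusp $0$, and the value $0$ at the cusp $\frac12$ (resp.\ at the elliptic point). Let $\chi=\bigl(\frac{-N}{\cdot}\bigr)$, which identifies $(\Z/N\Z)^\times$ with $\{\pm1\}$. For $\tau$ in the upper half-plane $\mathcal H$, put
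\[
\Lambda_\tau=\Z+\Z\tau,\qquad \tau^*=-\frac1{N\tau}.
\]
Consider the curve
\[
E_t:\ Y^2+tXY+t^2Y=X^3+(N-3)tX^2 ,
\]
on which $(0,0)$ is a point of order $N$.

\begin{lemma}\label{L:moduli}
\begin{itemize}
\item[(i)] The curve $E_t$ is isogenous over $\Q(t)$ to $\mathcal F_t$ if $N=4$, and to $\mathcal C_t$ if $N=3$.
\item[(ii)] If $t=\haupt(\tau)\neq0$, then $(E_t,(0,0))\cong(\C/\Lambda_{N\tau},\tau)$, and this pair has no non-trivial automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $Y'=4(2Y+tX+t^2)$. For $N=4$, the coordinates $(4X+4t,Y')$ transform $E_t$ into $\mathcal F_t$. For $N=3$, the coordinates $(4X,Y')$ transform it into $Y^2=X^3+a(X-b)^2$ with $a=t^2$ and $b=-4t$. By V\'elu's formulas \cite{Velu}, the quotient by the points with $X=0$ is $Y^2=X^3-27a(X-4a-27b)^2$, which is $\mathcal C_t$.

(ii) An elliptic curve with a point of order $N$ has an equation
\[
Y^2+a_1XY+a_3Y=X^3+a_2X^2,\qquad a_3\ne0,
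\]
with the point at $(0,0)$, and the coordinates are unique up to the scaling $a_i\mapsto u^ia_i$. We have $a_2=0$ if $N=3$, and $a_3=a_1a_2$ if $N=4$. So the pair is classified by $a_1^3/a_3$, which equals $t$ for $E_t$, and it has non-trivial automorphisms only if $a_1=0$.

The pairs $(\C/\Lambda_{N\tau},\tau)\cong(\C/\Lambda_{\tau^*},1/N)$ are classified by $\Gamma_0(N)\backslash\mathcal H$. Hence $a_1^3/a_3$ is a Hauptmodul, and it suffices to compare it with $\haupt$ at three points. At $i\infty$ it is infinite, because $j(N\tau)$ has a pole of order $N$ there, while the finite poles of
\[
j(E_t)=\frac{(t^2-16t+16)^3}{t(t-16)}\qquad\Bigl(\text{resp. }\frac{t(t-24)^3}{t-27}\Bigr)
\]
are simple. At the cusp $0$, the pair $(\C/\Lambda_{\tau^*},1/N)$ degenerates to a nodal cubic with a smooth point of order $N$. There $a_3\neq0$ and the discriminant vanishes, so $a_1^3/a_3=16$ (resp.\ $27$). Finally, the value $0$ is taken at the remaining cusp (resp.\ at the elliptic point).
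\end{proof}

The closed region
\[
\mathcal D=\{\tau\in\mathcal H: |\re\tau|\le\tfrac12,\ |\re\tau^*|\le\tfrac12\}
\]
is the usual fundamental domain for $\Gamma_0(N)$. For $\re s>\frac32$, define
\[
S(\tau,s)=\sum_{w\in1+N\Lambda_\tau}\frac{w}{|w|^{2s}}=\frac12\sum_{(k,l)\neq(0,0)}\frac{\chi(l)(Nk\tau+l)}{|Nk\tau+l|^{2s}} .
\]
The following formula is all that we need to know about Mahler measures. It is due to Rodriguez Villegas, and to Tao and Guo in the case of the modified measure.

\begin{theorem}[{\cite{RV99}, \cite[Eq.~(4.5)]{TG25}}]\label{T:RV}
If $\tau\in\mathcal D$ and $t=\haupt(\tau)\in\R\setminus\{0\}$, then
\[
m(t)=\kappa(t)\,\frac{N^{5/2}\im\tau}{\pi^2}\,\re S(\tau,2).
\]
\end{theorem}

Let $\mathcal D_\R$ be the set of points $\tau$ allowed in this theorem. Since $\overline{\haupt(\tau)}=\haupt(-\bar\tau)$, it consists of the imaginary axis, the vertical sides of $\mathcal D$, and the circular sides of $\mathcal D$, with the corners removed. The map $\tau\mapsto\tau^*$ preserves the axis and exchanges the two kinds of sides. The circular sides correspond to $0<t<16$ (resp.\ $0<t<27$). For $\tau\in\mathcal D_\R$, put
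\[
\omega(\tau)=\begin{cases}\tau/(i\im\tau)&\text{on the circular sides},\\ 1&\text{otherwise.}\end{cases}
\]
On each of the three parts one checks that
\begin{equation}\label{E:omega}
\re\omega(\tau)=1,\qquad \omega(\tau)\,\overline{\omega(\tau^*)}=\frac{\tau}{i\im\tau}.
\end{equation}

\begin{lemma}\label{L:real}
Let $\tau\in\mathcal D_\R$, $t=\haupt(\tau)$, and $\omega=\omega(\tau)$.
\begin{itemize}
\item[(i)] The reflection $w\mapsto(\omega/\bar\omega)\bar w$ preserves $\Lambda_\tau$, $1+N\Lambda_\tau$, and $\Lambda_{N\tau}$.
\item[(ii)] The function $S(\tau,s)$ extends to an entire function vanishing at $s=0$, and
\[
S(\tau,2)=\frac{\pi^2\,\omega(\tau)}{N^{5/2}\im\tau}\cdot\frac{m(t)}{\kappa(t)},\qquad
S'(\tau^*,0)=\frac{\omega(\tau^*)}{|\omega(\tau^*)|^2}\cdot\frac{m(t)}{\kappa(t)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear if $2\re\tau\in\Z$. On the circular sides we have $\tau+\bar\tau=\pm N\tau\bar\tau$, so the reflection sends $\tau$ to $-\tau$ and $1$ to $-\tau/\bar\tau=1\mp N\tau$.

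(ii) By (i), $S(\tau,2)$ lies on the line $\R\omega$. Hence it equals $\omega\re S(\tau,2)$, and Theorem~\ref{T:RV} gives the first formula. Put $y=\im\tau$. Since $\sin(2\pi l/N)=\frac12\sqrt N\chi(l)$, Poisson summation gives, for $u>0$,
\[
\sum_{w\in\frac1N+\Lambda_\tau}w\,e^{-\pi u|w|^2/y}=-\frac{i\sqrt N}{2u^2}\sum_{k,l\in\Z}\chi(l)(k+l\tau)\,e^{-\pi|k+l\tau|^2/(uy)}.
\]
The Mellin transform of this function is entire, and we obtain Kronecker's functional equation (cf.\ \cite[Ch.~VIII]{Weil})
\[
N^{2s-1}\Bigl(\frac y\pi\Bigr)^s\Gamma(s)S(\tau,s)=-i\sqrt N\,\tau\Bigl(\frac{y}{\pi|\tau|^2}\Bigr)^{2-s}\Gamma(2-s)S(\tau^*,2-s).
\]
So $S(\tau,s)$ is entire and vanishes at $0$. Taking $s=2$ gives $S'(\tau^*,0)=\frac{iy}{\tau}\,\omega\, m(t)/\kappa(t)$, which is the second formula by \eqref{E:omega}.
\end{proof}

\section{Galois orbits of CM points}\label{S:CM}

For a number field $F$, let $\widehat F^\times$ be its group of finite id\`eles. If $\psi$ is a continuous character of $\widehat F^\times$, we put
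\[
L(\psi,s)=\prod_{\fq}\bigl(1-\psi(\varpi_\fq)\Nm(\fq)^{-s}\bigr)^{-1},
\]
where $\fq$ runs over the primes at which $\psi$ is unramified and $\varpi_\fq$ is a uniformizer at $\fq$. We use the main theorem of complex multiplication and Deuring's theorem in the following form; see \cite[Theorem~5.4 and \S7.8]{Shimura} or \cite[Ch.~II, \S\S8--10]{Silverman}. (The second source assumes CM by the maximal order, to which one reduces by an isogeny.)

\begin{theorem}\label{T:CM}
Let $F\subset\C$ be an imaginary quadratic field, and let $E$ be an elliptic curve with $E(\C)=\C/\Lambda$ for a lattice $\Lambda\subset F$.
\begin{itemize}
\item[(i)] If $\sigma\in\Aut(\C/F)$ acts on $F^{\mathrm{ab}}$ as the Artin symbol of $x\in\widehat F^\times$, then $(E^\sigma,P^\sigma)\cong(\C/x^{-1}\Lambda,x^{-1}P)$ for every torsion point $P\in F/\Lambda$.
\item[(ii)] Suppose that $E$ is defined over a number field $K\not\supset F$, and put $H=KF$. There is a character $\psi_E:\widehat H^\times\to F^\times$ such that $\psi_E(\xi)\Nm_{H/F}(\xi)^{-1}$ stabilizes $\Lambda$ and acts on $F/\Lambda$ as the Artin symbol of $\xi$. It satisfies $L(E/K,s)=L(\psi_E,s)$.
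\end{itemize}
\end{theorem}

From now on, $t$ is a \emph{totally real CM parameter} of degree $n>1$. This means that $E_t$ is a CM elliptic curve and $K=\Q(t)$ is totally real of degree $n$. Choose $\tau\in\mathcal D_\R$ with $\haupt(\tau)=t$. By Lemma~\ref{L:moduli}, the field $F=\Q(\tau)$ is imaginary quadratic. Let
\[
\OO=\{\alpha\in F:\alpha\Lambda_\tau\subset\Lambda_\tau,\ \alpha\Lambda_{N\tau}\subset\Lambda_{N\tau}\},
\]
an order of discriminant $D$ and conductor $f$, say. Put
\[
\OO_q=\OO\otimes\Z_q,\qquad U=\prod_q\OO_q^\times,\qquad G=\Pic(\OO)=\widehat F^\times/F^\times U.
\]

The multiplier rings of $\Lambda_\tau$ and $\Lambda_{N\tau}$ agree away from $p$, so one of them contains the other. Hence at least one of the two lattices has multiplier ring $\OO$, and is therefore an invertible $\OO$-ideal \cite[\S7]{Cox}. We say that $t$ has \emph{type I} if $\Lambda_{N\tau}$ is invertible, and \emph{type II} otherwise.

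The action of $\OO$ on the cyclic group $\Lambda_\tau/\Lambda_{N\tau}$ defines a ring homomorphism
\[
\rho:\OO_p\longrightarrow\Z/N\Z .
\]
We also write $\rho$ for the induced character $U\to\OO_p^\times\to\{\pm1\}$. The reflection in Lemma~\ref{L:real} acts on the same cyclic group and conjugates $\alpha$ into $\bar\alpha$. Thus
\begin{equation}\label{E:rho}
\rho(\bar\alpha)=\rho(\alpha),\qquad \Nm(\alpha)\equiv\rho(\alpha)^2\pmod N.
\end{equation}
If $\alpha\in\OO^\times$, then $\rho(\alpha)\alpha$ is an automorphism of $(\C/\Lambda_{N\tau},\tau)$. So $\OO^\times=\{\pm1\}$ by Lemma~\ref{L:moduli}.

\begin{proposition}\label{P:orbit}
The field $H=KF$ is the class field of $F^\times U$, and $n=|G|$. The conjugates of $t$ can be written as $t_g=\haupt(\tau_g)$, with $g\in G$ and $\tau_g\in\mathcal D_\R$, so that the following holds. Put $z_g=\tau_g$ in type I and $z_g=\tau_g^*$ in type II, and put $\omega_g=\omega(z_g)\in F^\times$. Then:
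\begin{itemize}
\item[(i)] $\Lambda_{Nz_g}=\fa_g^{-1}$ for an invertible ideal $\fa_g\subset\OO$ which is prime to $p$ and has class $g$;
\item[(ii)] $1+N\Lambda_{z_g}=\{w\in\fa_g^{-1}:\rho(w)=1\}$;
\item[(iii)] $\bar\fa_g=(\omega_g/\bar\omega_g)\,\fa_g$ and $\rho(\omega_g/\bar\omega_g)=1$. In particular, $g^2=1$.
\end{itemize}
\end{proposition}

\begin{proof}
A cyclic group of order $N$ has only one generator up to sign. By Lemma~\ref{L:moduli}, the parameter $t$ therefore classifies the chain $\Lambda_{N\tau}\subset\Lambda_\tau$ up to homothety. By Theorem~\ref{T:CM}(i), the chain of $t^\sigma$ is $x^{-1}\Lambda_{N\tau}\subset x^{-1}\Lambda_\tau$. Hence $t^\sigma=t$ if and only if $x\in F^\times U$, which identifies $H$. As $K$ is real, $[H:F]=n$, and $G$ permutes the conjugates of $t$ simply transitively. All of them have the same $\OO$, the same $\rho$, and the same type.

Let $z=\tau$ in type I and $z=\tau^*$ in type II. We claim that $\Lambda_{Nz}$ is invertible and that $\OO$ acts on $\Lambda_{Nz}/N\Lambda_z$ through $\rho$. In type II this holds because $\Lambda_{Nz}=\tau^{-1}\Lambda_\tau$ and $N\Lambda_z=\tau^{-1}\Lambda_{N\tau}$. In type I, taking the trace on $\Lambda_\tau/N\Lambda_\tau$ shows that $\alpha$ acts as $\Tr(\alpha)-\rho(\alpha)=\rho(\bar\alpha)=\rho(\alpha)$. The claim applies equally to every conjugate of $t$, and passing to $t^\sigma$ multiplies the class of $\Lambda_{Nz}$ by that of $x^{-1}$. We may therefore index the conjugates by the classes of the ideals $\Lambda_{Nz}^{-1}$. These ideals are integral because $1\in\Lambda_{Nz}$.

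Write $\Lambda_{Nz}\otimes\Z_p=v^{-1}\OO_p$ with $v\in\OO_p$. Since $1=v\cdot v^{-1}$ generates $\Lambda_{Nz}/N\Lambda_z$, the residue $\rho(v)$ is a unit. By \eqref{E:rho}, $v$ is a unit, which proves (i). Every $w\in\Lambda_{Nz}$ now lies in $\OO_p$ and satisfies $w=w\cdot1\equiv\rho(w)$ modulo $N\Lambda_z$, which proves (ii). Finally, (iii) restates Lemma~\ref{L:real}(i) for the point $z_g$.
\end{proof}

We write $A_g=\Nm(\fa_g)$. It is the leading coefficient of the primitive integral quadratic equation of $Nz_g$, and a comparison of covolumes gives
\begin{equation}\label{E:covol}
\im z_g=\frac{\sqrt{|D|}}{2NA_g}.
\end{equation}

\section{\texorpdfstring{$L$}{L}-functions of the CM curves}\label{S:L}

Since $F^\times\cap U=\{\pm1\}$ and $\rho(-1)=-1$, the rule
\[
\alpha u\longmapsto\alpha\,\rho(u)\qquad(\alpha\in F^\times,\ u\in U)
\]
defines a character of $F^\times U$. Let $\Psi$ be the set of its $n$ extensions to $\widehat F^\times$. They are the twists of any one of them by the characters of $G$, and they satisfy $|\psi(\varpi_\fq)|^2=\Nm(\fq)$.

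\begin{proposition}\label{P:factor}
We have $L(E_t,s)=\prod_{\psi\in\Psi}L(\psi,s)$, where $E_t$ is viewed over $K$.
\end{proposition}

\begin{proof}
The point $(0,0)$ is rational. So the id\`ele $u=\psi_E(\xi)\Nm_{H/F}(\xi)^{-1}$ of Theorem~\ref{T:CM}(ii) stabilizes $\Lambda_{N\tau}$ and fixes $\tau$ modulo $\Lambda_{N\tau}$. In other words, $u\in U$ and $\rho(u)=1$. Hence $\psi_E=\psi\circ\Nm_{H/F}$ for every $\psi\in\Psi$. By class field theory, $L(\psi\circ\Nm_{H/F},s)$ is the product of the $L$-functions of the twists of $\psi$ by the characters of $\Gal(H/F)=G$.
\end{proof}

The Euler product shows that $L(E_t,2)\ne0$. The functional equation of $L(E_t,s)$, whose gamma factor is $((2\pi)^{-s}\Gamma(s))^n$, gives
\begin{equation}\label{E:FE}
\frac{L^{(n)}(E_t,0)}{n!}=\pm\frac{\mathcal N}{(2\pi)^{2n}}L(E_t,2),
\end{equation}
where the integer $\mathcal N$ is $\operatorname{disc}(K)^2$ times the norm of the conductor of $E_t$.

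An invertible fractional $\OO$-ideal $\fa$ prime to $p$ is generated by an id\`ele $x$ with $x_p=1$, and $\psi(\fa):=\psi(x)$ depends only on $\fa$. On principal ideals, $\psi(\alpha\OO)=\rho(\alpha)\alpha$. Let
\[
L_\OO(\psi,s)=\sum_{\fa}\frac{\psi(\fa)}{\Nm(\fa)^{s}},
\]
summed over all invertible ideals $\fa\subset\OO$ prime to $p$. By Proposition~\ref{P:orbit}, those in the class $g$ are the ideals $w\fa_g$ with $w\in1+N\Lambda_{z_g}$, each occurring once. This gives the key identity
\begin{equation}\label{E:key}
L_\OO(\psi,s)=\sum_{g\in G}\frac{\psi(\fa_g)}{A_g^{\,s}}\,S(z_g,s).
\end{equation}

It remains to compare $L_\OO(\psi,s)$ with $L(\psi,s)$. Write $L(\psi,s)=\prod_q\Pi_q^{-1}$, where $\Pi_q^{-1}$ collects the Euler factors above the rational prime $q$. Let $\chi_F$ be the quadratic character of $F$, and let $\OO_{q,j}=\Z_q+q^j(\OO_F\otimes\Z_q)$. Put $R_p=\Pi_p$. If $q\ne p$ and $q^e\,\|\,f$ with $e\ge1$, let $k\in\{0,\dots,e\}$ be minimal such that $\psi$ is trivial on $\OO_{q,k}^\times$, and put
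\begin{equation}\label{E:Rq}
R_q=\begin{cases}
1+T+\dots+T^{e-k}&\text{if }k\ge1,\\[2pt]
(1+T+\dots+T^{e-1})\,\Pi_q+\bigl(1-\frac{\chi_F(q)}q\bigr)T^e&\text{if }k=0,
\end{cases}
\qquad T=\chi(q)q^{2-2s}.
\end{equation}
These factors depend on $\psi$ and $s$. Let $R(s)=\prod_{\psi\in\Psi}\prod_{q\mid pf}R_q$.

\begin{proposition}\label{P:Euler}
We have $\prod_{\psi\in\Psi}L_\OO(\psi,s)=R(s)L(E_t,s)$. The values $R(0)$ and $R(2)$ are non-zero rational numbers.
\end{proposition}

\begin{proof}
Invertible ideals are locally principal, so $L_\OO(\psi,s)$ is an Euler product over the primes $q\neq p$. Its factor at $q$ is the sum of $\psi(x)[\OO_q:x\OO_q]^{-s}$ over the non-zero-divisors $x\in\OO_q$ modulo $\OO_q^\times$. For $q\nmid f$ this is $\Pi_q^{-1}$. For $q^e\,\|\,f$, we iterate the decomposition $\OO_{q,j}=\OO_{q,j}^\times\sqcup q\,\OO_{q,j-1}$ to get
\[
\OO_q=\bigsqcup_{j=0}^{e-1}q^j\OO_{q,e-j}^\times\ \sqcup\ q^e\OO_{q,0}.
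\]
The index of $\OO_q^\times$ in $\OO_{q,e-j}^\times$ is $q^j$ for $j<e$, and $q^e(1-\chi_F(q)/q)$ for $j=e$. Also $\psi(q\OO)=\chi(q)q$. By orthogonality of characters, the $j$th piece contributes $T^j$ if $e-j\ge k$, and $0$ otherwise. The last piece contributes $(1-\chi_F(q)/q)T^e\Pi_q^{-1}$ if $k=0$, and $0$ otherwise. When $k\geq1$ we have $\Pi_q=1$, because $\psi$ is trivial on $\Z_q^\times$ and so cannot be ramified at only one of two primes above $q$. The factor at $q$ is thus $R_q\Pi_q^{-1}$ in all cases, and the identity follows from Proposition~\ref{P:factor}.

Now let $s\in\{0,2\}$. By \eqref{E:rho}, every $\sigma\in\Aut(\C)$ permutes $\Psi$ through $\psi\mapsto\sigma\circ\psi\circ\sigma^{-1}$, and it permutes the numbers $R_q$ accordingly. Hence $R(s)\in\Q$.

The factor $R_p$ is non-zero because $|\psi(\varpi_\fq)|=\Nm(\fq)^{1/2}$, and the factors with $k\geq1$ are non-zero because $|T|\ne1$. Suppose that $k=0$. Put $X=q^{1-s}$ and write $\Pi_q=(1-\alpha X)(1-\beta X)$, where $\alpha$ and $\beta$ are zero or have modulus $q^{-1/2}$. Whether $q$ is split, inert, or ramified, the relation $\psi(q\OO)=\chi(q)q$ gives
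\[
\alpha\beta=\chi(q)\chi_F(q)/q,\qquad\{\bar\alpha,\bar\beta\}=\{\chi(q)\alpha,\chi(q)\beta\}.
\]
Since $T=\chi(q)X^2$, formula \eqref{E:Rq} becomes
\[
(1-T)R_q=(1-\alpha X)(1-\beta X)-\chi(q)\,T^e\,(X-\bar\alpha)(X-\bar\beta).
\]
We have $|X-\bar\alpha|^2-|1-\alpha X|^2=(X^2-1)(1-|\alpha|^2)$, and likewise for $\beta$. So the second term on the right has strictly larger modulus than the first if $X=q$, and strictly smaller modulus if $X=1/q$. Therefore $R_q\neq0$.
\end{proof}

\section{Main results}\label{S:results}

By Lemma~\ref{L:moduli}, $L(E_t,s)$ equals $L(\mathcal F_t,s)$ (resp.\ $L(\mathcal C_t,s)$). It does not change when $t$ is replaced by a conjugate. Fix $\psi\in\Psi$, and put
\begin{equation}\label{E:c}
u_g=\psi(\fa_g)\,\omega_g,\qquad
c_g=\frac{u_g}{\kappa(t_g)A_g}\ \text{ in type I},\qquad
c_g=\frac{u_g}{\kappa(t_g)|\omega_g|^2}\ \text{ in type II}.
\end{equation}

\begin{theorem}\label{T:main}
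Let $t$ be a totally real CM parameter of degree $n>1$ in either family. Then $n$ is a power of $2$, and
\begin{equation}\label{E:main}
\det\bigl(c_{gh}\,m(t_{gh})\bigr)_{g,h\in G}=
\begin{cases}
\Bigl(\dfrac{N^3|D|}4\Bigr)^{n/2}R(2)\,\dfrac{L(E_t,2)}{\pi^{2n}}&\text{in type I},\\[10pt]
R(0)\,\dfrac{L^{(n)}(E_t,0)}{n!}&\text{in type II}.
\end{cases}
\end{equation}
We have $u_g^2=\chi(A_g)A_g|\omega_g|^2$, and $c_{g_1}\cdots c_{g_k}\in\Q^\times$ whenever $g_1\cdots g_k=1$. In particular, the numbers $r_{g,h}=c_gc_{gh}/c_h$ lie in $\Q^\times$, and there are $r,r'\in\Q^\times$ such that
\begin{equation}\label{E:rational}
\det\bigl(r_{g,h}\,m(t_{gh})\bigr)_{g,h\in G}=\frac r{\pi^{2n}}L(E_t,2)=r'L^{(n)}(E_t,0).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:orbit}, the group $G$ has order $n$ and exponent $2$. In type I, evaluate \eqref{E:key} at $s=2$. In type II, differentiate it at $s=0$, where all its terms vanish. Lemma~\ref{L:real}(ii) and \eqref{E:covol} give
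\[
\sum_{g\in G}c_g\,m(t_g)=\frac{\sqrt{N^3|D|}}{2\pi^2}L_\OO(\psi,2)\qquad\text{or}\qquad\sum_{g\in G}c_g\,m(t_g)=L_\OO'(\psi,0),
\]
respectively. Twisting $\psi$ by a character $\theta$ of $G$ multiplies $c_g$ by $\theta(g)$. Take the product over all $\theta$, using Dedekind's formula
\[
\prod_\theta\sum_{g\in G}\theta(g)X_g=\det(X_{gh^{-1}})_{g,h\in G}
\]
on the left and Proposition~\ref{P:Euler} on the right. This proves \eqref{E:main}.

By Proposition~\ref{P:orbit}(iii), we also have $u_g=\psi(\bar\fa_g)\bar\omega_g$. Hence
\[
u_g^2=\psi(A_g\OO)|\omega_g|^2=\chi(A_g)A_g|\omega_g|^2.
\]
If $g_1\cdots g_k=1$, write $\prod_i\fa_{g_i}=\beta\OO$ with $\rho(\beta)=1$. The two expressions for $u_g$ give
\begin{equation}\label{E:prod}
\prod_iu_{g_i}=\beta\prod_i\omega_{g_i}=\bar\beta\prod_i\bar\omega_{g_i}.
\end{equation}
This is a real element of $F^\times$, so it is rational, and so is $\prod_ic_{g_i}$. Thus $r_{g,h}=c_gc_hc_{gh}/c_h^2\in\Q^\times$. The matrices in \eqref{E:main} and \eqref{E:rational} are conjugate by $\operatorname{diag}(c_g)$, so \eqref{E:rational} follows from Proposition~\ref{P:Euler} and \eqref{E:FE}.
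\end{proof}

We now put the cases $n=2$ and $n=4$ into the shapes used by Samart and Tao.

\begin{theorem}[{\cite[Theorem~5.2]{ST}}]\label{T:two}
Let $t$ be a real quadratic CM parameter with conjugate $t^\sigma$. There are integers $a>0$ and $b\neq0$, and $r,r'\in\Q^\times$, such that
\[
\det\begin{pmatrix}a\,m(t)&b\,m(t^\sigma)\\-m(t^\sigma)&m(t)\end{pmatrix}=\frac r{\pi^4}L(E_t,2)=r'L''(E_t,0).
\]
\end{theorem}

\begin{proof}
If $t=t_g$ and $t^\sigma=t_h$, the determinant \eqref{E:main} is $\pm\bigl(c_g^2\,m(t)^2-c_h^2\,m(t^\sigma)^2\bigr)$, with $c_g^2,c_h^2\in\Q^\times$. Multiply it by a suitable integer.
\end{proof}

Given $a,b,c,d>0$ and $t_1,\dots,t_4$, put
\[
(M_1,M_2,M_3,M_4)=\bigl(\sqrt a\,m(t_1),\sqrt b\,m(t_2),\sqrt c\,m(t_3),\sqrt d\,m(t_4)\bigr).
\]
The six determinants $\mathfrak M^{[j]}_{a,b,c,d}$ of \cite{ST}, written $\mathfrak N^{[j]}_{a,b,c,d}$ there when $m=\nu$, are
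\begin{equation}\label{E:shape}
\det\begin{pmatrix}
M_1&M_2&M_3&M_4\\
M_2&\delta_2M_1&\delta\delta_4M_4&\delta\delta_3M_3\\
M_3&\delta\delta_4M_4&\delta_3M_1&\delta\delta_2M_2\\
M_4&\delta\delta_3M_3&\delta\delta_2M_2&\delta_4M_1
\end{pmatrix},
\qquad
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
\delta_2&+&-&-&-&-&+\\
\delta_3&-&+&+&-&-&+\\
\delta_4&-&-&-&+&+&+\\
\delta&-&+&-&+&-&-
\end{array}.
\end{equation}

\begin{theorem}[{\cite[Theorem~5.4]{ST}}]\label{T:four}
Every Galois orbit of totally real quartic CM parameters can be written as $\{t_1,t_2,t_3,t_4\}$ so that, for some $1\le j\le6$, positive integers $a,b,c,d$, and $r,r'\in\Q^\times$,
\[
\mathfrak M^{[j]}_{a,b,c,d}=\frac r{\pi^8}L(E_t,2)=r'L^{(4)}(E_t,0)\qquad\text{for all }t\in\{t_1,t_2,t_3,t_4\}.
\]
\end{theorem}

\begin{proof}
Number the elements of $G$ as $g_1,\dots,g_4$ in any way, and abbreviate the index $g_i$ to $i$. By Theorem~\ref{T:main}, the numbers $c_i^2$ and $c_1c_2c_3c_4$ are rational. Hence we can write $c_i=\zeta e_i|c_i|$ with fourth roots of unity $\zeta$ and $e_i$, where $e_1=1$. Translation by $g_1$ is an even permutation of $G$, so we may replace $gh$ by $g_1gh$ in \eqref{E:main}. Now divide every entry by $\zeta$, and divide the $i$th row and the $i$th column by $e_i$. The determinant is unchanged, and it takes the form \eqref{E:shape} with
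\begin{equation}\label{E:signs}
(a,b,c,d)=\bigl(|c_1|^2,\dots,|c_4|^2\bigr),\quad \delta_i=e_i^2=\chi(A_1A_i),\quad \delta=e_2e_3e_4=\sgn(c_1c_2c_3c_4).
\end{equation}
Multiplying the matrix by a positive integer makes $a,b,c,d$ integral.

It remains to see that the signs occur in the table. Note that $\delta_2\delta_3\delta_4=1$. If the $\chi(A_i)$ are not all equal, number the orbit so that $\delta_2=-1$. Then the signs are those of one of $j=2,3,4,5$.

If the $\chi(A_i)$ are all equal, we show that $\delta=-1$, so that $j=6$. By \eqref{E:rho}, the map $\fa\mapsto\chi(\Nm\fa)$ is a character of $G$, and it is now trivial. So almost all primes that split in $F$ split in $\Q(\sqrt{-N})$, which forces $F=\Q(\sqrt{-N})$. The class number formula for orders \cite[Theorem~7.24]{Cox} then reads $f\prod_{q\mid f}(1-\chi(q)/q)=8$ for $N=4$, and $f\prod_{q\mid f}(1-\chi(q)/q)=12$ for $N=3$. Its solutions are $f=6,7,8,10$ and $f=8,11,13$, respectively. Six of these seven orders have a class of order greater than $2$, given by the reduced forms
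\[
[5,4,8],\quad[5,2,10],\quad[5,2,13],\quad[8,4,13],\quad[7,1,13],\quad[7,5,19].
\]
This leaves $N=3$ and $D=-192$.

Here $\OO$ is maximal at $3$, so $\Lambda_\tau$ is invertible and $\Lambda_{3\tau}$ is its product with the unique ideal of norm $3$. Only four parameters therefore have this order. Writing $[a,b,c]$ also for the root of $aX^2+bX+c$ in $\mathcal H$, they are given by the points
\[
\tau_i=[12,-12,7],\ [21,12,4],\ [48,0,1],\ [3,0,16],\qquad\text{with }A_i=4,\ 7,\ 16,\ 1.
\]
Only $\tau_2$ lies on a circular side, and $\omega_2=1+\frac12\sqrt{-3}$. By Theorem~\ref{T:main}, $u_1u_2u_3u_4=\pm28$. By \eqref{E:prod}, this number is $1$ modulo $\sqrt{-3}$, so it is $28$. Exactly one $\kappa(t_i)$ is negative, and hence $\delta=-1$.
\end{proof}

\begin{remark}
The tables of \cite{ST} list each orbit in increasing order. Formula \eqref{E:signs} gives the coefficients and the signs for that numbering, as it does for any other.
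\end{remark}

\section{Examples}\label{S:examples}

The labels below are those of \cite{ST}, and the constants that we obtain agree with the ones found there. Note that $R_p=1$ unless $p$ splits in $F$, because $\psi$ is non-trivial on $\Z_p^\times$.

\begin{example}[$\#11$]
Let $N=4$, $\tau_1=[7,7,2]$, and $\tau_2=[1,-1,2]$, so that $t_{1,2}=-2032\pm768\sqrt7$. This orbit has type I, with $D=-112$, $A_i=7,1$, and $\omega_i=1$. Thus $c_1^2=-\frac17$ and $c_2^2=1$. Each $\psi\in\Psi$ is unramified at exactly one prime $\fq$ above $2$, and $\psi(\varpi_\fq)=-\frac12(1\pm\sqrt{-7})$. So $R(2)=\bigl|1+\frac18(1+\sqrt{-7})\bigr|^2=\frac{11}8$, and
\[
\mu(t_1)^2+7\mu(t_2)^2=7\cdot16\cdot112\cdot\frac{11}8\cdot\frac{L(\mathcal F_{t_1},2)}{\pi^4}=\frac{17248}{\pi^4}L(\mathcal F_{t_1},2).
\]
\end{example}

\begin{example}[$\#30$]
Let $N=4$ and $\tau_i=[8,-8,11]$, $[72,72,19]$, $[72,0,1]$, $[8,0,9]$. This orbit has type II, with $D=-288$ and $f=6$. We find
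\[
A_i=11,\ 19,\ 1,\ 9,\qquad \omega_i=1+\tfrac13\sqrt{-2},\ 1-3\sqrt{-2},\ 1,\ 1,\qquad c_i^2=-9,\ -1,\ 1,\ 9.
\]
Since $\rho(\omega_1\omega_2)=\rho(3-\frac83\sqrt{-2})=-1$, formula \eqref{E:prod} gives $u_1u_2u_3u_4=-209$, so $j=1$. At $q=3$, two of the characters have $k=1$ and $R_3=1$. The other two have $k=0$ and $\Pi_3=1\pm2i\cdot3^{-s}-3^{1-2s}$, so that $R_3=-8\pm2i$ at $s=0$. Hence $R(0)=68$, and
\[
\mathfrak M^{[1]}_{9,1,1,9}=\frac{17}6L^{(4)}(\mathcal F_{t_1},0).
\]
\end{example}

\begin{example}[$\#71$]
Let $N=3$ and $\tau_i=[3,-3,47]$, $[15,-15,13]$, $[39,15,5]$, $[141,3,1]$. This orbit has type I, with $D=-555$ and $R(s)=1$. We find
\[
A_i=1,\ 5,\ 13,\ 47,\qquad|\omega_i|^2=1,\ 1,\ \tfrac{52}{37},\ \tfrac{188}{185},\qquad \tfrac94c_i^2=1,\ -\tfrac15,\ \tfrac1{37},\ -\tfrac1{185}.
\]
All $\rho(\omega_i)$ equal $1$, so $u_1u_2u_3u_4=-\frac{2444}{37}$. Two of the $\kappa(t_i)$ are negative, and thus $j=3$. We conclude that
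\[
\mathfrak M^{[3]}_{185,37,5,1}=\Bigl(185\cdot\frac94\cdot\frac{27\cdot555}4\Bigr)^2\frac{L(\mathcal C_{t_1},2)}{\pi^8}=\frac{4995^4}{256\,\pi^8}L(\mathcal C_{t_1},2).
\]
\end{example}

\begin{example}[Degree $8$]
Let $N=3$. For $A\mid70$, put $\tau_A=\sqrt{-210}/(3A)$ and $t_A=\haupt(\tau_A)>27$. Both $\tau_A$ and $3\tau_A$ have the fundamental discriminant $-840$, whose class number is $8$. There is only one ideal of norm $3$, so the first step in the proof of Proposition~\ref{P:orbit} shows that the eight numbers $t_A$ form one Galois orbit. It has type I, with $R(s)=1$ and $\omega_A=1$, and $\fa_A$ is the unique ideal of norm $A$. Hence $c_A=\frac23\psi(\fa_A)/A$. As $\psi$ runs through $\Psi$, the triple $(\psi(\fa_2),\psi(\fa_5),\psi(\fa_7))$ takes all eight values $(\pm\sqrt{-2},\pm\sqrt{-5},\pm\sqrt7)$. Since $\frac94\cdot\frac{27\cdot840}4=\frac{25515}2$, the factored form of \eqref{E:main} is \eqref{E:octic}.
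\end{example}

\section{Closing remarks}\label{S:remarks}

The field $K=H\cap\R$ contains every conjugate of $t$, so it is Galois over $\Q$ with group $G$. This accounts for two features of the lists in \cite{ST}: there is no totally real cubic parameter, and every totally real quartic parameter generates a biquadratic field. We have not recounted the orbits in those lists, since Theorem~\ref{T:main} applies to all of them however many there are.

Both hypotheses on $t$ matter for the method. At a non-real conjugate, the Mahler measure gives at best the real part of $S(\tau,2)$, and there is no reflection from which to recover the imaginary part. Without CM, the series $S(\tau,s)$ is not a partial Hecke $L$-series. In particular, our argument says nothing about the conjecture of \cite{ST} on $\Q$-curves without CM.

\begin{thebibliography}{99}

\bibitem{Bloch}
S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series, vol.~11, Amer. Math. Soc., 2000.

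\bibitem{Boyd98}
D.~W. Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem{Cox}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, second ed., Wiley, 2013.

\bibitem{Deninger89}
C.~Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields I}, Invent. Math. \textbf{96} (1989), 1--69.

\bibitem{GS81}
C.~Goldstein and N.~Schappacher, \emph{S\'eries d'Eisenstein et fonctions $L$ de courbes elliptiques \`a multiplication complexe}, J. Reine Angew. Math. \textbf{327} (1981), 184--218.

\bibitem{GHLL}
A.~Graham, A.~Horawa, P.~Lack, and Z.~Luo, \emph{Classes in $K_2$ of universal elliptic curves}, preprint (2026), arXiv:2612.27556.

\bibitem{GJLQ24}
X.~Guo, Q.~Ji, H.~Liu, and H.~Qin, \emph{The Mahler measure of $x+1/x+y+1/y+4\pm4\sqrt2$ and Beilinson's conjecture}, Int. J. Number Theory \textbf{20} (2024), 185--197.

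\bibitem{Ibukiyama}
T.~Ibukiyama, \emph{Genus character $L$-functions of quadratic orders in an adelic way and maximal orders of matrix algebras}, arXiv:2303.14983.

\bibitem{Kaneko}
M.~Kaneko, \emph{On the local factor of the zeta function of quadratic orders}, arXiv:math/0309271.

\bibitem{RV99}
F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, Topics in number theory (University Park, PA, 1997), Kluwer, 1999, pp.~17--48.

\bibitem{Rogers11}
M.~Rogers, \emph{Hypergeometric formulas for lattice sums and Mahler measures}, Int. Math. Res. Not. IMRN (2011), no.~17, 4027--4058.

\bibitem{Samart23}
D.~Samart, \emph{Mahler measure of a non-reciprocal family of elliptic curves}, Q. J. Math. \textbf{74} (2023), 1187--1208.

\bibitem{ST}
D.~Samart and Z.~Tao, \emph{Determinants of Mahler measures and special values of $L$-functions}, arXiv:2409.14714.

\bibitem{Shimura}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

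\bibitem{Silverman}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{Stopple}
J.~Stopple, \emph{Stark conjectures for CM curves over number fields}, arXiv:math/0108216.

\bibitem{TG25}
Z.~Tao and X.~Guo, \emph{CM points, class numbers, and the Mahler measures of $x^3+y^3+1-kxy$}, Math. Comp. \textbf{94} (2025), 425--446.

\bibitem{TGW24}
Z.~Tao, X.~Guo, and T.~Wei, \emph{Mahler measures and $L$-values of elliptic curves over real quadratic fields}, arXiv:2209.14717.

\bibitem{Velu}
J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 238--241.

\bibitem{Weil}
A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{Zheng}
H.~Zheng, \emph{A certified continuation machine for Mahler measure identities at CM points, with twelve new proofs of conjectures of Samart}, preprint (2026), arXiv:2609.26120.

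\end{thebibliography}

\end{document}
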